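# Relativistic magneto-rotational dissociation of heavy hadrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy hadron carried around by a rotating magnetized Quark-Gluon Plasma can lose its light quark by tunneling. This process has so far been computed for a non-relativistic quark bound to an infinitely heavy partner. Here the relativistic problem is solved for a hadron on a circular orbit of any radius and angular velocity. The quasi-classical rate is derived with its pre-exponential and spin factors, and for a uniform plasma the exponent is expressed through elliptic integrals. The exponent is also obtained for two quarks of arbitrary masses and charges. For a static heavy quark co-rotating with the plasma, it is proved that a negative quark has a smaller exponent than a positive one at every field strength, vorticity and binding energy. The asymmetry is reversed for a weakly bound hadron that outruns the plasma. A hadron at rest on the axis can lose a negative quark but not a positive one.

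## I. Introduction

Debye screening [1] is not the only way in which Quark-Gluon Plasma destroys hadrons. A hadron that moves through the magnetic field of a heavy-ion collision feels an electric field, which can pull a quark out through the potential barrier [2]. The plasma also rotates [3,4], so that the centrifugal force acts as well.

Tuchin [5] computed the combined effect by the Imaginary Time Method [6], in the form

$$w=e^{-S},\qquad S=2\,\mathrm{Im}\,W, \tag{1}$$

where $W$ is the restricted action on the extremal sub-barrier trajectory. He assumed that the heavy quark is static, that the binding is short-range, and that the light quark is non-relativistic. He found that negative charges escape more easily than positive ones, analytically for strong electric fields and numerically otherwise. He left open the relativistic problem and the two-body problem. A sequel [7] added the leading spin correction, and Ref. [8] studied non-relativistic wells rotating about their own axis.

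Relativistic tunneling from a well, with pre-exponential and spin factors, is known for uniform fields and plane waves [6,9]. Two-body tunneling decays have been computed in uniform fields, by worldline instantons and by overlaps of wave functions [10,11]. None of these calculations includes a rotating medium.

This paper removes the non-relativistic approximation and, in the exponent, the static approximation. The starting point is that the uniform electric field of [5] can be absorbed into the centrifugal potential by shifting the origin. That model is thus equivalent to a well that orbits the axis of an axially symmetric background. In this form the problem stays integrable in the relativistic theory, because the escaping quark conserves its energy and angular momentum. I keep the assumptions that the binding is short-range and that the magnetic field is parallel to the vorticity.

Secs. II and III reduce the sub-barrier motion to a radial problem. Sec. IV derives the rate and examines its limits and its dependence on the charge. The main results are the exponent (17), (18), the rate (24), the inequality (36), and the two-body exponent (37) of Sec. V. Applications are discussed in Sec. VI. I use $\hbar=c=1$.

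## II. Equations of motion

Let the plasma fill the cylinder $\rho\le R_p$ and rotate about the $z$-axis with angular velocity $\Omega>0$, in a magnetic field $B\hat{\boldsymbol z}$ with $B>0$. By Ohm's law the electric field vanishes in the local rest frame of the plasma. In the laboratory it is therefore $E_\rho=-\Omega\rho B$, cf. [12]. Both $B$ and $\Omega$ may depend on $\rho$. When they are constant I call the plasma *uniform*.

A quark of mass $m$ and charge $e$, of either sign, has the Lagrangian

$$L=-m\sqrt{1-\boldsymbol v^2}+e\Psi\dot\varphi-e\Phi,\qquad \Psi=\int_0^\rho B\rho'd\rho',\qquad \Phi=\int_0^\rho\Omega B\rho'd\rho' . \tag{2}$$

For a uniform plasma the coupling is $\tfrac12eB\rho^2(\dot\varphi-\Omega)$. This is a uniform magnetic field in the rotating frame, as in [5].

The energy $\mathcal E$, the canonical angular momentum $J$ and the momentum $p_z$ are conserved. The kinetic energy and the azimuthal kinetic momentum are

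$$\pi^0=\mathcal E-e\Phi,\qquad \pi^\varphi=(J-e\Psi)/\rho . \tag{3}$$

The mass-shell condition gives the radial momentum:

$$q^2\equiv-p_\rho^2=m^2+p_z^2+(\pi^\varphi)^2-(\pi^0)^2 . \tag{4}$$

Until Sec. V the heavy quark is a static source, dragged along the orbit $\rho=R$, $\varphi=\omega t$, $z=0$. Its angular velocity $\omega$ need not equal $\Omega$. I assume $\Omega\rho<1$ and $|\omega|\rho<1$ throughout the plasma. An observer at radius $\rho$ who rotates with the hadron measures the energy and azimuthal momentum

$$\varepsilon=\frac{\pi^0-\omega\rho\pi^\varphi}{N},\qquad k=\frac{\pi^\varphi-\omega\rho\pi^0}{N},\qquad N=\sqrt{1-\omega^2\rho^2}. \tag{5}$$

Let the light quark be bound in an $s$-state with energy $\varepsilon_0=m-\varepsilon_b$ in the hadron rest frame, where $0<\varepsilon_0<m$. Here $\varepsilon_0$ is the actual position of the level, including its shift by the fields. Put $\kappa=\sqrt{m^2-\varepsilon_0^2}$ and $N_0=N(R)$.

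The moving well conserves only the combination $\mathcal E-\omega J$. The condition $\varepsilon(R)=\varepsilon_0$ fixes its value:

$$\mathcal E-\omega J=K\equiv N_0\varepsilon_0+e[\Phi(R)-\omega\Psi(R)] . \tag{6}$$

Substituting (3) and (6) into (4) and (5), we obtain

$$q^2=m^2+p_z^2+k^2-\varepsilon^2, \tag{7}$$

$$N\varepsilon=N_0\varepsilon_0+e\int_R^\rho(\omega-\Omega)B\rho'd\rho', \tag{8}$$

$$k=\frac N\rho\,[J-\Lambda(\rho)],\qquad \Lambda=e\Psi+\frac{\omega\rho^2\varepsilon}{N}. \tag{9}$$

Each pair $(J,p_z)$ labels a decay channel. The functions $\varepsilon(\rho)$ and $\Lambda(\rho)$ are the same in all channels.

## III. Sub-barrier trajectory

Let $R>0$. At the well $q^2=q_R^2\equiv\kappa^2+p_z^2+k^2(R)$ is positive, so the quark starts under the barrier. It moves outward ($\eta=1$) or inward ($\eta=-1$) until it reaches the nearest zero $\rho_t$ of $q^2$.

I call the channel *open* if this zero lies in the plasma and $\varepsilon>0$ on the way to it. Zeros with $\varepsilon<0$ belong to the antiquark continuum and do not describe dissociation.

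With $p_\rho=i\eta q$, Hamilton's equations read

$$dt=-i\pi^0\frac{|d\rho|}{q},\qquad d(\varphi-\omega t)=-i\frac{Nk}{\rho}\frac{|d\rho|}{q},\qquad dz=-ip_z\frac{|d\rho|}{q}. \tag{10}$$

The barrier integral of an open channel is

$$S(J,p_z)=2\int_R^{\rho_t}q\,|d\rho| . \tag{11}$$

The extremal trajectory starts at the hadron and ends at a real point [6]. By (10) this requires $p_z=0$ and

$$\int_R^{\rho_t}\frac{Nk}{\rho}\frac{|d\rho|}{q}=0 . \tag{12}$$

Since $\partial k/\partial J=N/\rho$, these conditions say that (11) is stationary. On such a trajectory only $\int p_\rho d\rho$ contributes to $\mathrm{Im}\,W$, so $2\,\mathrm{Im}\,W$ equals (11). Sec. IV shows that the dominant contribution comes from the minimum over open channels and both directions:

$$S=\min_{J,\eta}S(J,0). \tag{13}$$

At an exit point $\varepsilon^2=m^2+p_z^2+k^2$, so a channel can be open only if $\varepsilon$ reaches $m$. Conversely, if $\varepsilon$ stays positive and $\varepsilon(\rho_1)\ge m$, the channel $J=\Lambda(\rho_1)$, $p_z=0$ is open.

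In a uniform plasma $N\varepsilon$ is linear in $\rho^2$ and $N\varepsilon-mN$ is convex in $\rho^2$. It is therefore enough to test the edge and the axis. With $a=eB/2$, and apart from cases of equality, the hadron can dissociate if and only if

$$N_0\varepsilon_0+a(\omega-\Omega)(R_p^2-R^2)>mN(R_p)\qquad\text{or}\qquad N_0\varepsilon_0-a(\omega-\Omega)R^2>m . \tag{14}$$

In a uniform plasma the integrals can be reduced to standard form. Put $u=\rho^2$ and $p_z=0$. Then $uq^2$ is a cubic:

$$P(u)=J^2+c_1u+c_2u^2-a^2\Omega^2u^3, \tag{15}$$

$$c_1=m^2-\mathcal E^2-2aJ,\qquad c_2=a^2+2a\Omega\mathcal E,\qquad \mathcal E=N_0\varepsilon_0+\omega J+a(\Omega-\omega)R^2 .$$

Introduce

$$I_n=\int_{R^2}^{\rho_t^2}\frac{u^n|du|}{\sqrt{P(u)}} . \tag{16}$$

The integrals $I_0$, $I_1$ and $I_{-1}$ are incomplete elliptic integrals of the first, second and third kind. Eq. (11) reads $S=\int\sqrt P\,|du|/u$. The integral $I_2$ that it contains is eliminated by the identity $\int P'|du|/\sqrt P=-2\eta Rq_R$. The result is

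$$\boxed{S=J^2I_{-1}+\tfrac23c_1I_0+\tfrac13c_2I_1-\tfrac23\eta Rq_R ,} \tag{17}$$

where, by (12), $J$ satisfies

$$\boxed{JI_{-1}-(a+\omega\mathcal E)I_0+a\omega\Omega I_1=0 .} \tag{18}$$

No expansion in any velocity or in $\varepsilon_b/m$ has been made.

## IV. Dissociation probability

The pre-exponential factor follows from the wave equation. To define the quasi-classical limit, multiply all lengths by $\ell\gg1$ and divide $\omega$, $\Omega$ and $B$ by $\ell$, at fixed $m$ and $\varepsilon_0$. Then $S\propto\ell$, and the terms neglected below are of relative order $1/\ell$.

Consider first a scalar quark. Just outside a short-range well its normalized wave function is $Ce^{-\kappa r}/r$ in the hadron rest frame. For a zero-range well, the normalization $2\varepsilon_0\int|\psi|^2d^3r=1$ gives $C^2=\kappa/4\pi\varepsilon_0$. This tail is generated by a point source on the world line of the heavy quark:

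$$(D^2+m^2)\psi=\frac{4\pi CN_0}{R}\,\delta(\rho-R)\,\delta(\varphi-\omega t)\,\delta(z)\,e^{-iKt}. \tag{19}$$

The factor $N_0$ converts laboratory time to proper time. Expand

$$\psi=\sum_J\int\frac{dp_z}{(2\pi)^2}\,e^{iJ\varphi+ip_zz-i(K+\omega J)t}\,\frac{\chi(\rho)}{\sqrt\rho}.$$

Each component obeys

$$-\chi''+\Big(q^2-\frac1{4\rho^2}\Big)\chi=s\,\delta(\rho-R),\qquad s=\frac{4\pi CN_0}{\sqrt R}. \tag{20}$$

Under the barrier the WKB solution is

$$\chi=\frac{s}{2\sqrt{q_Rq}}\exp\Big(-\Big|\int_R^\rho q\,d\rho'\Big|\Big).$$

The liberated quark is lost to the plasma, so beyond $\rho_t$ I keep only the wave that travels away from the barrier. The connection formula [13] then gives $|\mathrm{Im}\,\chi^*\chi'|=s^2e^{-S(J,p_z)}/4q_R$.

The rate per unit laboratory time is the flux $\int\rho\,d\varphi\,dz\,2\,\mathrm{Im}\,\psi^*\partial_\rho\psi$ away from the hadron. It equals

$$\Gamma=\frac{2C^2N_0^2}{R}\sum_{J,\eta}\int\frac{dp_z}{q_R}\,e^{-S(J,p_z)}, \tag{21}$$

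where the sum runs over open channels. All terms are positive, which establishes (13).

For a Dirac quark the source is multiplied by a spinor. In the hadron rest frame this spinor has only upper components, with spin projection $\sigma/2=\pm1/2$ on the $z$-axis. Define $C$ so that the upper component of the tail is $\sqrt{m+\varepsilon_0}\,Ce^{-\kappa r}/r$. Now $J$ is the half-integer total angular momentum, also in (6).

At $p_z=0$ the Dirac equation splits into two-component systems with $\beta\Sigma_z=\sigma$. Write the upper and lower components as $\rho^{-1/2}fe^{i(J-\sigma/2)\varphi}$ and $-i\rho^{-1/2}ge^{i(J+\sigma/2)\varphi}$. Away from the source,

$$f'=\sigma\pi^\varphi f+(m+\pi^0)g,\qquad g'=(m-\pi^0)f-\sigma\pi^\varphi g .$$

Pass to the frame (5) by setting $(f,g)^T=e^{-\sigma y\tau_1/2}(\tilde f,\tilde g)^T$, where $\tanh y=\omega\rho$ and $\tau_1$ is the first Pauli matrix. The boost replaces $(\pi^0,\pi^\varphi)$ by $(\varepsilon,k)$, and its derivative $y'=\omega/N^2$ shifts the mass:

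$$\tilde f'=\sigma k\tilde f+(\tilde m+\varepsilon)\tilde g,\qquad \tilde g'=(\tilde m-\varepsilon)\tilde f-\sigma k\tilde g,\qquad \tilde m=m+\frac{\sigma\omega}{2N^2}. \tag{22}$$

In this frame the source leaves $\tilde f$ continuous and makes $\tilde g$ jump by $-s/\sqrt{m+\varepsilon_0}$.

Eliminate $\tilde g$ and put $\tilde f=\sqrt{\tilde m+\varepsilon}\,\chi$. Up to terms of second order in gradients, $\chi$ obeys (20) with

$$q^2\to q^2+\sigma h,\qquad h=\frac{m\omega}{N^2}+k'-\frac{k\varepsilon'}{m+\varepsilon}. \tag{23}$$

The radial current is $2\,\mathrm{Im}f^*g=2\,\mathrm{Im}\tilde f^*\tilde g=2\,\mathrm{Im}\chi^*\chi'$. Hence (21) holds with $S$ replaced by $S+\sigma\int h|d\rho|/q$.

A non-zero $p_z$ is removed by the unitary rotation that takes $\beta m+\alpha_zp_z$ into $\beta\sqrt{m^2+p_z^2}$. This rotation commutes with the transverse part of the Dirac operator. It moves an amplitude $O(p_z/m)$ of the source into the other $\sigma$-sector. The relevant values are $p_z^2=O(1/\ell)$, so the effect on the flux is negligible.

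Suppose that the minimum (13) is non-degenerate and that its exit point lies strictly inside the plasma. The width of the peak in $J$ is of order $\sqrt\ell\gg1$, so the sum in (21) may be replaced by a Gaussian integral. This gives

$$\boxed{\Gamma_\sigma=\frac{4\pi C^2N_0^2}{R\,q_R\sqrt{S_{JJ}S_{zz}}}\;e^{-S-\sigma\Theta},} \tag{24}$$

where

$$\Theta=\int_R^{\rho_t}\frac{h\,|d\rho|}{q},\qquad S_{zz}=2\int_R^{\rho_t}\frac{|d\rho|}{q},\qquad S_{JJ}=\frac{\partial^2S(J,0)}{\partial J^2}. \tag{25}$$

All quantities are evaluated at the minimum, and $\sigma=0$ for a scalar quark. Eq. (24) holds for arbitrary smooth profiles $B(\rho)$ and $\Omega(\rho)$. In a uniform plasma $S_{zz}=I_0$.

### A. Non-relativistic quark

Consider a uniform plasma and let $\omega_B=eB/m$. At leading order in $1/c$, Eq. (7) becomes

$$q^2=2m\varepsilon_b+p_z^2-m^2\lambda(\rho^2-R^2)+\frac{(J-mb\rho^2/2)^2}{\rho^2}, \tag{26}$$

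with $b=2\omega+\omega_B$ and $\lambda=\omega^2+\omega_B(\omega-\Omega)$. This is the radial momentum for the Lagrangian

$$\tfrac12m\boldsymbol v^2+\tfrac12mb\,(xv^y-yv^x)+\tfrac12m\lambda\rho^2 .$$

Set $\omega=\Omega$ and move the origin to the hadron, placed at $y=R\,\mathrm{sgn}\,e$. Up to a constant and a total derivative, we obtain the Lagrangian of [5] with

$$|e|E=m\Omega^2R . \tag{27}$$

The boundary conditions also coincide. The result of [5], for any $\Omega$, $B$ and $E$, is thus the non-relativistic limit of (17) and (18).

In the same limit $h=-m(\omega_B+\omega)-k/\rho$, and the last term drops out of $\Theta$ by (12). Hence $\Theta=-(\omega_B+\omega)\tau$, where $\tau=m\int|d\rho|/q$ is the imaginary time spent under the barrier. The part proportional to $\omega_B$ is the leading term found in [7].

If the binding force does not depend on spin, the level itself is shifted by $-\sigma(\omega_B+\omega)/2$. Since $\partial S/\partial\varepsilon_0=-2\tau$, this shift cancels $\sigma\Theta$. A net spin dependence of the rate is then a relativistic effect.

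Eq. (26) also corrects one of the asymptotic formulas of [5]. Let $e<0$ and $\Omega>|\omega_B|/4$, so that

$$\nu^2\equiv\lambda-b^2/4=|\omega_B|\Omega-\omega_B^2/4>0 .$$

In the channel $J=mbR^2/2$, $p_z=0$, and for $\rho\ge R$,

$$q^2\le2m\varepsilon_b-m^2\nu^2(\rho^2-R^2)\le2m\varepsilon_b-m^2\nu^2(\rho-R)^2 .$$

Integrating, we find that for every $R$, and hence for every $E$,

$$S\le\pi\varepsilon_b/\nu . \tag{28}$$

The growth $S\propto\ln(1/E)$, given in [5] for weak fields at large negative $\Omega/\omega_B$, therefore cannot persist as $E\to0$.

### B. Weak binding $\kappa\to0$

Define $F=\varepsilon'(R)$, $F'=\varepsilon''(R)$ and $H=N_0\Lambda'(R)/R$. From (8) and (9),

$$F=\frac{\varepsilon_0\omega^2R}{N_0^2}+\frac{eB(\omega-\Omega)R}{N_0},\qquad H=\frac{eB(1-\omega\Omega R^2)}{N_0}+\frac{2\omega\varepsilon_0}{N_0^2}. \tag{29}$$

Here $F$ is the sum of the centrifugal and electric forces in the hadron frame, and $H$ combines the magnetic and Coriolis terms. Assume $F\neq0$. Both $x=\rho-R$ and the optimal $k_R=k(R)$ are of order $\kappa^2$, so

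$$q^2=\kappa^2-2\varepsilon_0Fx+\big[(k_R-Hx)^2-(F^2+\varepsilon_0F')x^2\big]+O(\kappa^6).$$

The first two terms give the exit point $x_t=\kappa^2/2\varepsilon_0F$ and $S=4\kappa|x_t|/3$. The bracket adds its integral with the measure $|dx|/q$. This measure has total weight $2|x_t|/\kappa$ and moments $\langle x\rangle=2x_t/3$, $\langle x^2\rangle=8x_t^2/15$. Minimizing gives $k_R=H\langle x\rangle$ and

$$S=\frac{2\kappa^3}{3\varepsilon_0|F|}\left[1+\frac{H^2-6F^2-6\varepsilon_0F'}{30\,\varepsilon_0^2F^2}\,\kappa^2+O(\kappa^4)\right]. \tag{30}$$

The leading term is the global minimum, because dropping $k^2$ from (7) gives a lower bound with the same leading term.

There are two checks. For a non-relativistic quark with $\omega=\Omega$, the numerator becomes $m^2(\omega_B^2+4\Omega\omega_B-2\Omega^2)$, which reproduces the strong-field expansion of [5]. Next, at leading order $S_{zz}=(R/N_0)^2S_{JJ}=2\kappa/\varepsilon_0|F|$ and $\Theta\to0$. For a zero-range well, (24) then gives $\Gamma=N_0(|F|/2\kappa)e^{-S}$. This is the Demkov–Drukarev rate [14] multiplied by the time dilation factor.

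Let the subscripts $\pm$ refer to the charges $\pm|e|$. Then

$$F_+^2-F_-^2=\frac{4\varepsilon_0|e|B\,\omega^2R^2}{N_0^3}\,(\omega-\Omega). \tag{31}$$

Thus, for $\omega\ne0$ and sufficiently weak binding, the negative quark escapes more easily if $\omega<\Omega$. If $\omega>\Omega$, it is the *positive* quark that escapes more easily. This asymmetry appears in the leading term of (30), whereas the one found in [5] first appears in the correction.

### C. Hadron on the axis $R=0$

A well on the axis emits only into $J=0$, or $J=\pm1/2$ for a Dirac quark, and $\mathcal E=\varepsilon_0$. In a uniform plasma, with exponential accuracy,

$$q^2=m^2+a^2\rho^2-(\varepsilon_0-a\Omega\rho^2)^2 .$$

If $e>0$ and $\Omega\rho<1$, then $|\varepsilon_0-a\Omega\rho^2|\le\max(\varepsilon_0,a\rho)$. Hence $q^2>0$, and the hadron is stable.

If $e<0$, then $q^2=a^2\Omega^2(\rho_+^2-\rho^2)(\rho^2+\rho_-^2)$, where

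$$\rho_+^2-\rho_-^2=\frac{1-\Omega/\Omega_c}{\Omega^2},\qquad \rho_+\rho_-=\frac{2\kappa}{|e|B\Omega},\qquad \Omega_c=\frac{|e|B}{4\varepsilon_0}. \tag{32}$$

The exit point $\rho_+$ lies inside the light cylinder $\rho=1/\Omega$ if and only if $\Omega\kappa^2<|e|B\varepsilon_0$. Provided that $\rho_+<R_p$, the hadron decays with

$$S=\frac{|e|B\Omega}{3}\sqrt{\rho_+^2+\rho_-^2}\,\Big[\rho_-^2\,\mathbf K+(\rho_+^2-\rho_-^2)\,\mathbf E\Big]. \tag{33}$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\rho_+/\sqrt{\rho_+^2+\rho_-^2}$. For weak binding,

$$S\simeq\frac{\pi\kappa^2}{|e|B\sqrt{\Omega/\Omega_c-1}}\quad(\Omega>\Omega_c),\qquad S\simeq\frac{|e|B}{3\Omega^2}\Big(1-\frac\Omega{\Omega_c}\Big)^{3/2}\quad(\Omega<\Omega_c). \tag{34}$$

In the non-relativistic limit the first expression saturates (28). The second describes a decay that is absent from the non-relativistic theory.

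### D. Co-rotation $\omega=\Omega$

Let $\Omega$ be constant and $B(\rho)>0$ arbitrary. Then $\varepsilon=N_0\varepsilon_0/N$ depends neither on the charge nor on the field. It increases with $\rho$, so the quark can escape only outward. At $p_z=0$,

$$q^2=m^2-\varepsilon^2+\frac{N^2}{\rho^2}(J-\Lambda)^2,\qquad \Lambda'=\rho\Big(eB+\frac{2\Omega N_0\varepsilon_0}{N^4}\Big). \tag{35}$$

The dependence on $eB$ is controlled by the following comparison. *If two problems have the same $\varepsilon(\rho)$, if $|\Lambda_2'|<\Lambda_1'$ on $[R,R_p]$, and if the first has an open channel, then $S_2<S_1$.*

To prove it, let $J_1$ be the dominant channel of the first problem and $\rho_t$ its exit point. Such a channel exists because $S(J,0)$, set to infinity in closed channels, is lower semicontinuous and grows without bound with $|J|$.

Let $\rho_*$ be the point of $[R,\rho_t]$ at which $|J_1-\Lambda_1|$ is least, and choose $J_2=\Lambda_2(\rho_*)$. Since $\Lambda_1$ is increasing, every $\rho\ne\rho_*$ in this interval satisfies

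$$|J_2-\Lambda_2(\rho)|<|\Lambda_1(\rho_*)-\Lambda_1(\rho)|\le|J_1-\Lambda_1(\rho)| .$$

Hence $q_2^2<q_1^2$ there. The second barrier is lower and ends no later than the first, which proves the claim.

By (35), $|\Lambda_-'|<\Lambda_+'$. Therefore, whenever the hadron can dissociate,

$$\boxed{S_-<S_+ .} \tag{36}$$

The same comparison shows that $S_+$ increases strictly with a uniform field $B$. It also shows that $S_-$ *decreases* strictly with $B$ as long as $|e|B\le2\Omega\varepsilon_0/N_0^3$. A related enhancement of tunneling by a magnetic field is known for states moving along a wire [15].

The proof applies equally to (26), where $\Lambda=mb\rho^2/2$. In the model of [5], at fixed $\Omega$ and $E$, the exponent is thus a strictly increasing function of $|2\Omega+\omega_B|$. This establishes the charge asymmetry reported there for all values of the parameters.

## V. Recoil of the heavy quark

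Now let both quarks move. They have masses $m_1=m$ and $m_2$, and charges $e_1=e$ and $e_2$. The hadron has mass $M=m_2+\varepsilon_0<m_1+m_2$ and charge $e_1+e_2$.

The force that holds the hadron on its orbit must now be specified. I represent it by an axially symmetric scalar potential, that is, by letting $m_2$ and $M$ depend on $\rho$. For a charged hadron on a stable free orbit this potential can be omitted.

Each of the three particles $j=H,1,2$ has its own function $q_j^2$, given by (3) and (4). Let the hadron be in its lowest radial state, with quantum numbers $\mathcal E_H$, $J_H$ and $p_z=0$. Quasi-classically this means that $q_H^2\ge0$, with a double zero at $R$ and no other zero.

For short-range binding the decay vertex is point-like, as in [10,11]. The amplitude is then proportional to $\int d\rho\,\rho^{-1/2}\chi_H\chi_1^*\chi_2^*$. The conservation laws require $\mathcal E_1+\mathcal E_2=\mathcal E_H$, $J_1+J_2=J_H$, and opposite momenta along $z$.

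Let $d_j(\rho)$ be the integral $\int q_j|d\rho'|$ from $\rho$ to the classically allowed region of particle $j$. Take the smaller value if there is such a region on both sides, and set $d_j=0$ inside it. With exponential accuracy $|\chi_j|\le e^{-d_j}$, and a non-zero $p_z$ only increases $d_j$. The rate is therefore at most $e^{-S}$, where

$$\boxed{S=2\min_{\rho_v,\,\mathcal E_1,\,J_1}\big[d_H(\rho_v)+d_1(\rho_v)+d_2(\rho_v)\big].} \tag{37}$$

It remains to show that oscillations of the wave functions do not suppress the rate below this bound. I assume that the minimum is unique and interior, that the quark turning points are simple, and that $\pi^0_j>0$ under the barriers.

The vertex $\rho_v$ cannot lie in the allowed regions of both quarks. Their kinetic momenta add up to that of the hadron, so this would give $(\pi_H^0)^2-(\pi_H^\varphi)^2\ge(m_1+m_2)^2>M^2$. That contradicts $q_H^2\ge0$.

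Suppose next that $\rho_v$ lies in the allowed region of quark 2 only. Transfer a small energy $\delta>0$ to quark 1. Then $d_1$ falls by $\delta\int\pi_1^0|d\rho|/q_1$. Meanwhile $d_2$ remains zero, or grows as $\delta^{3/2}$ if $\rho_v$ is a turning point. So this configuration is not a minimum, and the same holds with the quarks interchanged.

At the minimum both quarks are therefore under their barriers, and $\chi_H$ has no nodes. The integrand does not oscillate near $\rho_v$, and Laplace's method shows that the bound is attained. Thus (37) is the dissociation exponent. If the final radial levels are discrete, the rate is understood as an average over them.

Let $\eta_j$ be the direction from $\rho_v$ to the allowed region of particle $j$. The minimum satisfies

$$\sum_j\eta_jq_j(\rho_v)=0,\qquad \int\frac{\pi_1^0|d\rho|}{q_1}=\int\frac{\pi_2^0|d\rho|}{q_2},\qquad \int\frac{\pi_1^\varphi|d\rho|}{\rho q_1}=\int\frac{\pi_2^\varphi|d\rho|}{\rho q_2}. \tag{38}$$

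Radial momentum is conserved at the vertex, and the two quarks traverse equal imaginary times and angles. For constant masses in a uniform plasma, each $2d_j$ is given by (17) with the quantum numbers of particle $j$ and with $R$ replaced by $\rho_v$.

Consider the limit $m_2\to\infty$ at fixed $R$ and $\omega$. The growth of $d_H$ pins $\rho_v$ to $R$. Let $\varepsilon$ be the energy of the light quark in the hadron frame at $R$. From $\pi_2=\pi_H-\pi_1$ we find

$$q_2^2=q_H^2+2m_2\,[\varepsilon-\varepsilon_0+O(\rho-R)]+O(1).$$

The heavy quark has an allowed region only if $\varepsilon\le\varepsilon_0+O(1/m_2)$. For $\varepsilon<\varepsilon_0$ this region contains $R$, so that $d_H=d_2=0$. Since $d_1$ falls as the energy grows, the minimum is at $\varepsilon=\varepsilon_0$, and (37) reduces to (13).

In the limit $\varepsilon_b\to0$ at fixed masses, $d_H$ is negligible. The hadron is in radial equilibrium, so the two quarks feel opposite forces $\pm F$, with $F$ given by (29). Then $d_j=\kappa_j^3/3m_j|F|$, where $\kappa_j=q_j(\rho_v)$ and $\sum_j\kappa_j^2/2m_j=\varepsilon_b$. The minimum is at $\kappa_1=\kappa_2$, which gives

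$$S\simeq\frac{2(2\mu\varepsilon_b)^{3/2}}{3\mu|F|},\qquad \mu=\frac{m_1m_2}{m_1+m_2}. \tag{39}$$

Recoil lowers the exponent by the factor $\sqrt{m_2/(m_1+m_2)}$. For hadrons on a given orbit, the sign rule (31) therefore holds at any masses.

## VI. Phenomenological applications to heavy-ion collisions

The finite size of the plasma strongly restricts dissociation by rotation alone. For a co-rotating hadron, (14) requires $\varepsilon_0N_0>m\sqrt{1-\Omega^2R_p^2}$, whatever the magnetic field. The binding $\varepsilon_b=m/2$ used for illustration in [5] then needs $\Omega R_p>\sqrt3/2$. At $\Omega R_p=0.3$, only states with $\varepsilon_b<0.05\,m$ can decay in this way. More deeply bound hadrons must move relative to the plasma, so that the electric term in (14) supplies the missing energy.

For such hadrons the position in the vortex matters. If $\omega>\Omega$, the ratio of the centrifugal to the electric force in (29) has magnitude

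$$\frac{\varepsilon_0\omega^2}{N_0|e|B(\omega-\Omega)}\ge\frac{\Omega}{\Omega_c},$$

because $\omega^2\ge4\Omega(\omega-\Omega)$. The centrifugal force of the orbit is therefore not a small correction when the vorticity is comparable to the synchrotron frequency.

The mesons $D^-$ and $D^0$ contain a negative light constituent. When they co-rotate with the plasma, (36) shows that they dissociate more readily than $D^+$ and $\bar D^0$. By (31) the same is true of weakly bound mesons that lag behind the flow, while the order is reversed for those that outrun it. The model thus predicts a charge asymmetry whose sign is correlated with the direction of motion relative to the vortex.

These conclusions concern stationary circular orbits and short-range binding. The Coulomb correction, radial motion of the hadron, and collisions under the barrier are not included. Recoil has been treated with exponential accuracy only. Finally, the electric field felt by the hadron arises here from its motion through the plasma. A strictly uniform electric field in rotating coordinates, which is another relativistic extension of [5], breaks the axial symmetry and is not covered by this solution.
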